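\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\step}[2]{\par\medskip #1\ \textit{#2}.\ }

\title{Embedding laws in partially observed Markov processes\\ by convex barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if one stopping time embeds a law $\mu_0$ in Brownian motion $B$ with drift $\theta_0$ and also a law $\mu_1$ in $B$ with drift $\theta_1$, where $0<|\theta_0|<|\theta_1|$, then the same is achieved by a (possibly randomised) stopping time $\tau$ that stops in a set $\{l(x)\le t\le r(x)\}$ and does not visit $\{l(x)<t<r(x)\}$ earlier. The barriers of Root and Rost are the cases $r=\infty$ and $l=0$. The law of $(\tau,B_\tau)$ is determined by $\mu_0$ and $\mu_1$. Among all simultaneous embeddings, $\tau$ has the smallest mean under every drift of intermediate size and the largest mean under every other drift. These facts are special cases of results on Skorokhod embedding for Feller processes with a hidden component. For finitely many hidden states we construct a barrier with convex sections for the filter. For two hidden states we show that the resulting embedding is unique in law, and that its occupation measure is the largest in the sense of Blackwell. Both of the latter statements fail for three hidden states. The proofs require no regularity of the target law and no duality or symmetry of the process.
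\end{abstract}

\section{Introduction}\label{sec1}

The Skorokhod embedding problem asks for a stopping time at which a given process has a given law. Two of the many solutions surveyed by Ob{\l}\'oj \cite{Ob} are extremal for all convex functions of the stopping time at once. Root \cite{Ro} stops Brownian motion in a \emph{barrier} $\{t\ge l(x)\}$. Loynes \cite{Lo} proved that this solution is unique, and Rost \cite{Ro2} that it is the least dispersed one. At the other extreme, the filling scheme of Rost \cite{Ro1} leads to a \emph{reversed barrier} $\{t\le r(x)\}$, studied by Chacon \cite{Ch} and McConnell \cite{Mc}. Cox and Peskir \cite{CP} constructed the reversed barrier for every recurrent diffusion on the line and every law without an atom at the starting point. They proved its uniqueness, minimality and optimality, and proposed extending these results to more general Markov processes. Barrier solutions for wide classes of processes have since been obtained by Beiglb\"ock, Cox and Huesmann \cite{BCH} and by Gassiat, Oberhauser and Zou \cite{GOZ}; see also \cite{CW}. There is a parallel theory in which the law of the stopping time itself is prescribed \cite{An,EJ}.

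In all this work the model is known, and the quantity whose law is prescribed can be observed. In the basic problems of sequential analysis this is not so. The drift may take one of two values, or it may change at an unobserved time (see \cite{PS}). A procedure is then specified by the joint law of the stopped position and the hidden state. When the hidden state is an unknown drift, this means that \emph{one stopping time has to embed two laws in two different models}. The same problem arises when a law is prescribed under both a physical and a pricing measure, or both with and without discounting. The solutions above cannot be used, since they would depend on the hidden state. Nor can they be applied to the filter, since the target does not determine the law of the stopped filter, but only its conditional mean given the position. The static analogue of the problem is the comparison of experiments of Blackwell \cite{Bl} (see also \cite{WZ} on simultaneous transport). We know of no earlier treatment for stopping times.

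In this paper we show that the theory of existence, uniqueness, minimality and optimality of barriers survives under partial observation, in a new form. For any finite number of hidden states, a target that can be embedded can be embedded by a rule that stops when the filter lies in a convex set depending on the position, and that never passes through the interior of this set (Theorem~\ref{teo1}). For two hidden states the target determines the law of the stopped filter under such a rule (Theorem~\ref{teo2}), and the rule minimises the Bayes risk accumulated before stopping for all loss functions at once (Theorem~\ref{teo3}). For Brownian motion with two drifts the barriers have the form $\{l(x)\le t\le r(x)\}$, so that the solutions of Root and Rost belong to a single family, in which two boundaries embed two laws. If the two laws of the stopping time are prescribed instead, then the barrier lies between two functions of time, and the stopping time is stochastically the smallest under every intermediate drift (Corollary~\ref{cor2}). This is a sequential counterpart of the uniformly most powerful test of a two-sided hypothesis (\cite{LR}, Section~3.7).

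The barriers of Root and Rost rank paths by their age. Here paths cannot be ranked, and the role of stochastic order is taken over by convex order. For a single stopping opportunity the relevant operation is to remove the shadow of a point mass, in the sense of Beiglb\"ock and Juillet \cite{BJ} (see also \cite{BHN}). Convexity of the stopping sets for a \emph{given} Bayesian gain function is classical \cite{ABG}, but no gain function is given in our problem. We obtain the barrier by an exchange argument, modelled on the monotonicity principle of \cite{BCH} and borrowing its use of Kellerer's theorem. The main new step is the converse, that every barrier is optimal. To prove it we consider an observer who, whenever the filter is inside the barrier, may ask for just enough extra information to move it to one of the two edges. The value function of this observer shows that any failure of optimality would produce a subharmonic measure below the occupation measure, and there is no such measure.

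The results have the following limits. In the recurrent case we work within a class of minimal embeddings, which for driftless Brownian motion and centred laws are the uniformly integrable ones. The criterion for a target to be embeddable (Proposition~\ref{prop1}) is, like Rost's, a family of inequalities, and we do not reduce it to a closed formula. Randomisation cannot be avoided in general where the two edges of the barrier meet (Remark~\ref{rem1}). Uniqueness and optimality are false for three hidden states (Remark~\ref{rem2}).

\section{Existence}\label{sec2}

This section describes the setting and constructs the barrier. Brownian motion with two drifts is treated in Corollary~\ref{cor1}.

Let $E$ be a locally compact separable metric space, let $I$ be a finite set of hidden states, let $\Delta$ be the simplex of probability vectors on $I$, and set $S=E\times\Delta$. When $I=\{0,1\}$ we identify $\Delta$ with $[0,1]$ through the probability of state $1$. A function on $S$ is called \emph{convex}, \emph{concave} or \emph{affine} if it has this property in $\pi\in\Delta$ for each fixed $x\in E$. Let $Z=(X,\Pi)$ be a Feller process on $S$ with semigroup $(Q_t)_{t\ge0}$. Killing is allowed, and we set $f(Z_t)=0$ after killing and for $t=\infty$. Our standing assumption is that
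\begin{equation}\label{C}
Q_tf\ \text{ is convex for every convex } f\in C_0(S)\text{ and every }t\ge0 .
\end{equation}
We think of $X_t$ as the observed position and of $\Pi_t$ as the conditional law of a hidden state $\xi_t$. Then (\ref{C}) is the usual convexity of Bayesian values in the prior. Three examples will be used below.

\begin{itemize}
\item[(a)] Let $dX_t=b_{\xi_t}(X_t)\,dt+dW_t$ in $\R^d$, where $\xi$ jumps from $i$ to $j$ at rate $q_{ij}(X_t)$, all coefficients are bounded and Lipschitz, and only $X$ is observed. The filtering equation for $Z$ has bounded Lipschitz coefficients, so $Z$ is Feller. The Kallianpur--Striebel formula (see \cite{BC}) writes $Q_tf(x,\pi)$ as the Wiener expectation of $|\pi M_t|\,f(X_t,\pi M_t/|\pi M_t|)$. Here $M_t$ is a nonnegative random matrix not depending on $\pi$, and $|\cdot|$ is the sum of the coordinates. This expression is convex in $\pi$, so (\ref{C}) holds.
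\item[(b)] If the coefficients in (a) are constant, then $\Pi$ is itself Markov, and we may take $Z_t=(t,\Pi_t)$ with $E=[0,\infty)$.
\item[(c)] Let $X$ be any Feller process, and let $\xi$ jump from $0$ to $1$ at an independent exponential time of rate $q$. Then $1-\Pi_t=(1-\Pi_0)e^{-qt}$, and (\ref{C}) is clear.
\end{itemize}

\emph{Stopping times} are those of the right-continuous filtration generated by $Z$ and an independent uniform variable known at time zero. They may be infinite. For a finite initial measure $\nu$, the terminal and occupation measures of $\tau$ are
\begin{equation}\label{mv}
m_\tau(f)=\EE_\nu f(Z_\tau)\quad\text{and}\quad v_\tau(f)=\EE_\nu\int_0^\tau f(Z_t)\,dt .
\end{equation}
Unless stated otherwise $\nu$ is a fixed probability measure. For a function $\varphi$ on $E\times I$ and a measure $\alpha$ on $S$, set
\[
\hat\varphi(x,\pi)=\sum_{i\in I}\pi_i\,\varphi(x,i)\quad\text{and}\quad\alpha^\circ(\varphi)=\alpha(\hat\varphi).
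\]
Thus $m_\tau^\circ$ is the law of $(X_\tau,\xi_\tau)$, and $v_\tau^\circ$ is the occupation measure of $(X,\xi)$. We say that $\tau$ \emph{embeds} a measure $\mu$ on $E\times I$ if $m^\circ_\tau=\mu$, and we denote the $E$-marginal of $\mu$ by $\bar\mu$. In example (c) with $\Pi_0=0$, this prescribes both $\PP(X_\tau\in\cdot\,)$ and $\EE[e^{-q\tau};X_\tau\in\cdot\,]$.

Let $K_\lambda=\lambda\int_0^\infty e^{-\lambda t}Q_t\,dt$ for $\lambda>0$. By (\ref{C}) this kernel preserves affine functions. Hence there is a sub-Markov kernel $K^\circ_\lambda$ on $E\times I$ such that $K_\lambda\hat\varphi=\widehat{K_\lambda^\circ\varphi}$ and $(\alpha K_\lambda)^\circ=\alpha^\circ K^\circ_\lambda$. A measure $\kappa$ on $E\times I$ is called \emph{standard} if it is Radon (finite on compact sets) and, for every $\lambda>0$ and every measure $e\ge0$,
\begin{equation}\label{std}
e\le\kappa\ \text{ and }\ e\le eK^\circ_\lambda\quad\Longrightarrow\quad e=0 .
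\end{equation}
A stopping time $\tau$ is \emph{standard} if $v^\circ_\tau$ is standard. We call $Z$ \emph{transient} if $v_\infty$ is Radon. In this case every stopping time is standard. In general standardness is a form of minimality (see Section~\ref{sec4}).

For a nonempty compact convex set $C\subseteq\Delta$, let $\inn C$ be its relative interior, with the convention that $\inn C=\varnothing$ when $C$ is a single point. We call $\tau$ a \emph{barrier rule} if there is a Borel family of such sets $C(x)$, $x\in E$, for which almost surely
\begin{equation}\label{bar}
\Pi_\tau\in C(X_\tau)\quad\text{and}\quad\Pi_t\notin\inn C(X_t)\ \text{ for all }t<\tau .
\end{equation}
Each condition refers only to finite times before killing.

\begin{teo}[Existence]\label{teo1}
Let $Z$ be a Feller process satisfying \textup{(\ref{C})}. If $\mu$ has a standard embedding, then it has a standard embedding that is a barrier rule.
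\end{teo}

\begin{proof}
Parts 1--4 allow us to work with measures in place of stopping times, and they hold for any finite initial measure. The rule is chosen in Part~5, and (\ref{bar}) is verified in Part~6.

\step{1.}{Convex order}
For Radon measures on $S$, write $\alpha\preceq\beta$ if $\alpha(f)\le\beta(f)$ for all convex $f\in C_c(S)$. This implies that $\alpha^\circ=\beta^\circ$. Disintegrating over $E$ and applying Strassen's theorem \cite{St} measurably in each fibre, we see that $\alpha\preceq\beta$ if and only if $\beta=\alpha D$ for a \emph{dilation} $D$. By this we mean a Markov kernel such that $D((x,\pi),\cdot\,)$ is carried by $\{x\}\times\Delta$ and has barycentre $\pi$. By Jensen's inequality we then have $\alpha(f)\le\beta(f)$ for all nonnegative convex Borel $f$. It follows from (\ref{C}) that $\alpha K_\lambda\preceq\beta K_\lambda$ whenever $\alpha K_\lambda$ is Radon.

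Given a Radon measure $\kappa$ on $E\times I$, choose a continuous $h>0$ on $E$ with $\int h\,d\kappa<\infty$, and set
\begin{equation}\label{f0}
f_0(x,\pi)=h(x)\sum_{i\in I}\pi_i^2 .
\end{equation}
The set $\{\alpha\mid\alpha^\circ=\kappa\}$ is vaguely compact. A cut-off in $x$ shows that $\alpha\mapsto\alpha(f)$ is continuous on it whenever $f$ is continuous and $|f|\le\hat\varphi$ with $\kappa(\varphi)<\infty$. In particular $\alpha\mapsto\alpha(f_0)$ is continuous. By strict convexity it is also strictly increasing for $\preceq$.

\step{2.}{Balance}
Let $f,V\ge0$ be bounded Borel functions, let $\lambda>0$, and set
\begin{equation}\label{N}
N_t=\int_0^te^{-\lambda s}f(Z_s)\,ds+e^{-\lambda t}V(Z_t)
\end{equation}
for $t\in[0,\infty]$. We claim that if $\EE_\nu N_\tau\le\EE_\nu N_{\tau\wedge s}$ for all $s\ge0$, then
\begin{equation}\label{undisc}
v_\tau(f)+m_\tau(V)\le\nu(V)+\lambda v_\tau(V),
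\end{equation}
with equality if equality holds for all $s$. Indeed, the hypothesis can be written as
\[
\EE_\nu\Big[\int_s^\tau e^{-\lambda(t-s)}f(Z_t)\,dt+e^{-\lambda(\tau-s)}V(Z_\tau);\ s<\tau\Big]\le\EE_\nu[V(Z_s);\ s<\tau].
\]
Integrate this against $\lambda\,ds$, add the inequality $\EE_\nu N_\tau\le\nu(V)$, and use the identity $e^{-\lambda t}+\lambda\int_0^te^{-\lambda(t-s)}ds=1$. This gives (\ref{undisc}).

For $V=\lambda^{-1}K_\lambda f$ all these inequalities are equalities, by the strong Markov property. Hence $(\nu,v,m)=(\nu,v_\tau,m_\tau)$ satisfies
\begin{equation}\label{bal}
\lambda v+mK_\lambda=\nu K_\lambda+\lambda vK_\lambda\quad\text{for all }\lambda>0 .
\end{equation}
We call a triple satisfying (\ref{bal}) \emph{balanced}. We use the same word for measures on $E\times I$, with $K^\circ_\lambda$ in place of $K_\lambda$. Note that $mK_\lambda\to m$ weakly as $\lambda\to\infty$ for every finite measure $m$. Hence, when $v$ is Radon, (\ref{bal}) determines $\nu-m$ in terms of $v$.

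\step{3.}{Compactness}
\emph{Let $(\nu^\circ,\kappa,\mu)$ be balanced with $\kappa$ standard, and let $\tau_n$ be stopping times such that $v^\circ_{\tau_n}\to\kappa$ and $m^\circ_{\tau_n}\to\mu$ vaguely. Then there is a stopping time $\tau$ such that $v_{\tau_n}\to v_\tau$ and $m_{\tau_n}\to m_\tau$ vaguely along a subsequence.}

To prove this, we may assume that $v_{\tau_n}\to v$ and $m_{\tau_n}\to m$ vaguely, where $v^\circ=\kappa$ and $m^\circ=\mu$. By the compactness theorem of Baxter and Chacon \cite{BaC}, there is a stopping time $\tau$ such that, along a subsequence,
\[
\EE_\nu\int_0^{\tau_n}e^{-at}g(Z_t)\,dt\longrightarrow\EE_\nu\int_0^{\tau}e^{-at}g(Z_t)\,dt
\]
for all $a>0$ and $g\in C_0(S)$. Dynkin's formula then gives $\EE_\nu e^{-a\tau_n}f(Z_{\tau_n})\to\EE_\nu e^{-a\tau}f(Z_\tau)$ for $f=K_ag$, and hence by density for all $f\in C_0(S)$. Taking $f,g\ge0$ with compact support and letting $a\downarrow0$, we find that $v_\tau\le v$ and $m_\tau\le m$. Set $e=\kappa-v^\circ_\tau$. Subtracting the two balance equations yields
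\[
\lambda e+(\mu-m^\circ_\tau)K^\circ_\lambda=\lambda eK^\circ_\lambda .
\]
Thus $e=0$ by (\ref{std}), and then $m^\circ_\tau=\mu$. It follows that $v_\tau=v$ and $m_\tau=m$.

\step{4.}{From inequalities to stopping times}
\emph{Let $\nu$ and $m$ be finite measures, let $v^\circ$ be standard, and suppose that}
\begin{equation}\label{relax}
\lambda v+mK_\lambda\preceq\nu K_\lambda+\lambda vK_\lambda\quad\text{\emph{for all} }\lambda>0 .
\end{equation}
\emph{Then there is a stopping time $\tau$ such that $v\preceq v_\tau$ and $m\preceq m_\tau$ under $\PP_\nu$.}

\step{4.1.}{Construction at Poisson times}
Fix $\lambda$ and write $K=K_\lambda$. Let $\mathcal W$ be the set of measures $w\succeq\lambda v$ such that $w+mK\preceq\nu K+wK$. This set contains $\lambda v$. It is vaguely compact by Part~1, since $v^\circ K^\circ$ is Radon. Let $w$ maximise $w(f_0)$ over $\mathcal W$, where $f_0$ is formed with $\kappa=v^\circ$. Set $a=\nu K+wK$, and choose a dilation $D$ with $(w+mK)D=a$. Then
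\[
wD+mK\preceq a\preceq\nu K+wDK ,
\]
so that $wD\in\mathcal W$. Since $wD\succeq w$, maximality forces $wD=w$. Hence
\[
a=w+n,\qquad\text{where } n=mKD\succeq mK .
\]
Let $c=dw/da$. Observe $Z$ at the jump times of an independent Poisson process of rate $\lambda$, and at each of them continue with probability $c(Z)$ and stop otherwise. Call this stopping time $\tau_\lambda$. Let $w_*$ be the expected counting measure of the observed states at which the rule continues. It is the least solution of $y=c\cdot(\nu K+yK)$, and $w$ is another solution. Thus $0\le w-w_*\le(w-w_*)K$, and (\ref{std}) gives $w_*=w$. Consequently
\[
m_{\tau_\lambda}=(1-c)\cdot a=n\quad\text{and}\quad v_{\tau_\lambda}=\lambda^{-1}(\nu+w)K=\lambda^{-1}(w+n).
\]

\step{4.2.}{Limit of high rate}
As $\lambda\to\infty$ we have $m^\circ_{\tau_\lambda}=m^\circ K^\circ_\lambda\to m^\circ$ and $v^\circ_{\tau_\lambda}=v^\circ+\lambda^{-1}m^\circ K^\circ_\lambda\to v^\circ$. The triple $(\nu^\circ,v^\circ,m^\circ)$ is balanced by (\ref{relax}), so Part~3 provides a limit $\tau$. The relations $\lambda^{-1}w\succeq v$ and $n\succeq mK_\lambda$ pass to the limit and give $v_\tau\succeq v$ and $m_\tau\succeq m$.

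\step{5.}{Choice of the rule}
Let $\kappa$ be the measure $v^\circ_\sigma$ of a standard embedding $\sigma$ of $\mu$. By Parts 1 and~3 there is a stopping time $\tau$ maximising $v_\tau(f_0)$ subject to $m^\circ_\tau=\mu$ and $v^\circ_\tau=\kappa$. We will show that every such maximiser is a barrier rule. Write $v=v_\tau$ and $m=m_\tau=\bar\mu(dx)\,m_x(d\pi)$, and let $C(x)$ be the convex hull of the support of $m_x$. The first condition in (\ref{bar}) then holds. It remains to establish the second after $C(x)$ has been replaced by a single point on a $\bar\mu$-null set.

\step{6.}{Verification}
For an open ball $G$ of $\Delta$ with rational centre and radius, and for $j\ge1$, let $O_{G,j}$ be the set of $(x,\pi)\in E\times G$ for which there is a probability measure $\rho$ on $\Delta$ satisfying
\begin{equation}\label{rho}
\rho\le j\,m_x,\qquad\rho(G)=0,\qquad\int y\,\rho(dy)=\pi .
\end{equation}
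The triples $(x,\pi,\rho)$ satisfying (\ref{rho}) form a Borel set with compact sections in $\rho$. Hence $O_{G,j}$ is Borel, and there is a Borel choice $\rho_{x,\pi}$ on it (\cite{Ke}, Theorem~28.8).

These countably many sets cover $\{(x,\pi)\mid\pi\in\inn C(x)\}$. Indeed, given such a point, choose $G\ni\pi$ whose closure misses the relative boundary of $C(x)$. The extreme points of $C(x)$ then lie in the support of the restriction of $m_x$ to $\Delta\setminus G$. The barycentres of the probability measures having a bounded density with respect to this restriction form a convex set with closure $C(x)$, and such a set contains $\inn C(x)$. It is therefore enough to fix $O=O_{G,j}$ and find a $\bar\mu$-null Borel set $E_0$ such that almost surely
\begin{equation}\label{goal}
t<\tau\ \text{ and }\ Z_t\in O\quad\Longrightarrow\quad X_t\in E_0 .
\end{equation}
Suppose that there is no such set.

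\step{6.1.}{Stopping inside the barrier}
Let $\Omega$ be the Polish space carrying the path and the uniform variable. The set
\[
\Gamma=\{(\omega,x)\in\Omega\times E\mid Z_t(\omega)\in O\text{ and }X_t(\omega)=x\text{ for some }t<\tau(\omega)\}
\]
is analytic. Kellerer's theorem \cite{Kl} (see also \cite{HS}) states that an analytic subset of $\Omega\times E$ either lies in $(\Omega_0\times E)\cup(\Omega\times E_0)$ with $\PP_\nu(\Omega_0)=\bar\mu(E_0)=0$, or carries a nonzero measure whose marginals are dominated by $\PP_\nu$ and $\bar\mu$. The first alternative has been excluded. Selecting $t$ measurably, we obtain a nonzero measure $\eta$ on $\Omega\times[0,\infty)$ that is carried by $\{t<\tau,\ Z_t\in O\}$, has first marginal at most $\PP_\nu$, and has image under $X$ at most $\bar\mu$.

Let $A$ be the dual optional projection of $\eta$ (\cite{DM}, Chapter~VI). This is an adapted increasing process with $\EE_\nu\int_{[0,\infty)}Y\,dA=\int Y\,d\eta$ for all optional $Y\ge0$. Set $\sigma=\inf\{t\ge0\mid A_t\ge\zeta\}$, where $\zeta$ is a further independent uniform variable. Then
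\[
\EE_\nu[Y_\sigma;\ \sigma<\infty]=\EE_\nu\int_{[0,\infty)}Y\,d(A\wedge1)\le\int Y\,d\eta .
\]
The event $\{\sigma<\infty\}$ has positive probability, and on it we have $\sigma<\tau$ and $Z_\sigma\in O$. Let $\alpha$ and $\beta$ be the laws of $Z_\sigma$ and $Z_\tau$ on this event, as measures on $S$, and set $u=v-v_{\sigma\wedge\tau}$. The $E$-marginal of $\alpha$ is at most $\bar\mu$. We also have $\beta\le m$, $\beta(S)\le\alpha(S)$ and $0\ne u\le v$. Subtracting (\ref{bal}) for $\sigma\wedge\tau$ from (\ref{bal}) for $\tau$ shows that $(\alpha,u,\beta)$ is balanced.

\step{6.2.}{Exchange}
We now stop these paths at $\sigma$ and release, at the same positions, stopped paths whose filters are more dispersed. Set $\gamma=\int\delta_x\otimes\rho_{x,\pi}\ \alpha(dx,d\pi)$. By (\ref{rho}),
\[
\alpha\preceq\gamma,\qquad\gamma\le jm,\qquad\gamma\perp\alpha .
\]
The triple $(\gamma,u,\beta)$ therefore satisfies (\ref{relax}), and $u^\circ\le\kappa$ is standard. Part~4 yields a balanced triple $(\gamma,u',\beta')$ with $u'\succeq u$ and $\beta'\succeq\beta$.

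We claim that $u'\ne u$. Otherwise $\gamma-\beta'=\alpha-\beta$, so that $\alpha\le\beta+\gamma$. Since $\alpha\perp\gamma$ and $\beta(S)\le\alpha(S)$, this gives $\alpha=\beta$. But then $u=uK_\lambda$, which contradicts (\ref{std}).

Finally set $\varepsilon=1/(j+1)$ and
\[
v'=v+\varepsilon(u'-u),\qquad m'=m+\varepsilon(\beta'-\beta+\alpha-\gamma).
\]
These measures are nonnegative, the triple $(\nu,v',m')$ is balanced, and $(v')^\circ=\kappa$ and $(m')^\circ=\mu$. By Part~4 there is an embedding $\tau'$ of $\mu$ with $v_{\tau'}\succeq v'$. Thus $v_{\tau'}^\circ=\kappa$ and $v_{\tau'}(f_0)\ge v'(f_0)>v(f_0)$, contrary to the choice of $\tau$. This proves (\ref{goal}) and the theorem.
\end{proof}

We next describe the targets that can be embedded in the transient case. Let $p(x)\in\Delta$ denote the conditional law of $i$ given $x$ under $\mu$. When $I$ is a single point, the following result reduces to the criterion of Rost \cite{Ro1}.

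\begin{prop}[Solvability]\label{prop1}
Let $Z$ be transient. A finite measure $\mu$ can be embedded if and only if
\begin{equation}\label{crit}
\int_EF(x,p(x))\,\bar\mu(dx)\le\nu(F)
\end{equation}
for every bounded, lower semicontinuous, convex $F\ge0$ such that $Q_tF\le F$ for all $t$.
\end{prop}

\begin{proof}
Such an $F$ is excessive, so $m_\tau(F)\le\nu(F)$, and necessity follows from Jensen's inequality.

For sufficiency, let $\mathcal M$ be the set of embeddable measures. It is convex by randomisation, and we claim that it is vaguely compact. All measures $v^\circ_\tau$ are dominated by the Radon measure $v^\circ_\infty$, which is standard (Proposition~\ref{prop4}) and satisfies $v^\circ_\infty K^\circ_\lambda\le v^\circ_\infty$. Hence the balance equation passes to vague limits, and the claim follows from Part~3 above.

If $\mu\notin\mathcal M$, there is therefore $\varphi\in C_0(E\times I)$ with $\mu(\varphi)>\sup_\tau m_\tau(\hat\varphi)$. Set $T_nf=f\vee Q_{2^{-n}}f$ and $F=\sup_{n,k}T_n^k(\hat\varphi^+)$. The function $T_n^k(\hat\varphi^+)$ is the value of stopping $\hat\varphi$ on a finite dyadic grid or not at all, and it is continuous and convex by (\ref{C}). These functions are directed upwards. Thus $F$ is bounded, lower semicontinuous and convex, and $\nu(F)\le\sup_\tau m_\tau(\hat\varphi)$. Also $Q_tF\le F$ for dyadic $t$, and hence for all $t$ by lower semicontinuity in $t$. Since $F\ge\hat\varphi$, the left-hand side of (\ref{crit}) is at least $\mu(\varphi)$, so (\ref{crit}) fails.
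\end{proof}

Let $\PP_\theta$ be the law under which the coordinate process $B$ is Brownian motion with drift $\theta$ started at $0$. These laws are equivalent on bounded time intervals. The law of $B_\tau$ is always taken on $\{\tau<\infty\}$.

\begin{cor}[Two drifts]\label{cor1}
Let $\sigma$ be any stopping time of $B$.

\textup{(I)} Let $|\theta_0|<|\theta_1|$. If $\theta_0=0$, restrict attention to stopping times for which the stopped process is uniformly integrable under $\PP_0$. Then there are Borel functions $l\le r$ from $\R$ to $[0,\infty]$ and a stopping time $\tau$ such that $B_\tau\sim B_\sigma$ under both $\PP_{\theta_0}$ and $\PP_{\theta_1}$, and almost surely
\begin{equation}\label{lr}
l(B_\tau)\le\tau\le r(B_\tau)\ \text{ if }\tau<\infty,\qquad\tau\le\tau_{l,r}:=\inf\{t>0\mid l(B_t)<t<r(B_t)\}.
\end{equation}
Moreover, any $\tau$ satisfying \textup{(\ref{lr})} equals $\tau_{l,r}$ almost surely outside $\{\tau<\infty,\ l(B_\tau)=r(B_\tau)\}$.

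\textup{(II)} Let $\theta_0<\theta_1$. Then there are Borel functions $c\le b$ from $[0,\infty)$ to $[-\infty,\infty]$ and a stopping time $\tau$ such that $\tau\sim\sigma$ under both $\PP_{\theta_0}$ and $\PP_{\theta_1}$, and almost surely
\begin{equation}\label{bc}
c(\tau)\le B_\tau\le b(\tau)\ \text{ if }\tau<\infty,\qquad\tau\le\inf\{t\ge0\mid c(t)<B_t<b(t)\}.
\end{equation}
\end{cor}

\begin{proof}
1. Let $\xi\in\{0,1\}$ be constant with prior $1/2$, and let the drift be $\theta_\xi$. Then $B$ has law $\PP=(\PP_{\theta_0}+\PP_{\theta_1})/2$, and
\begin{equation}\label{odds}
\frac{\Pi_t}{1-\Pi_t}=\exp\Big((\theta_1-\theta_0)B_t-\tfrac12(\theta_1^2-\theta_0^2)\,t\Big).
\end{equation}
Use example (a) for (I) and example (b) for (II). The two components of $2m^\circ_\tau$ are then the two laws in the statement. The kernel $K^\circ_\lambda$ acts on each component separately, so Proposition~\ref{prop4} shows that the stopping times under consideration with these laws are exactly the standard embeddings. The right-hand side of (\ref{odds}) is strictly monotone in $t$ in case (I), and in $B_t$ in case (II). Hence barrier rules are exactly the stopping times satisfying (\ref{lr}) or (\ref{bc}), respectively, and Theorem~\ref{teo1} applies.

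2. It remains to prove the last claim in (I). On $\{\tau<r(B_\tau)\}$ the process returns to $B_\tau$ immediately after $\tau$, so that $\tau_{l,r}=\tau$. On $\{l(B_\tau)<\tau=r(B_\tau)<\infty\}$ we use a time shift, as in the proof of Corollary~8 in \cite{CP}. For rational $s>0$ set $r_s(x)=r(x)$ if $l(x)<s$ and $r_s(x)=0$ otherwise, and define
\[
\tau_s'=\inf\{t>s\mid t\le r_s(B_t)\},\qquad\tau_s''=\inf\{t>s\mid t<r_s(B_t)\}.
\]
On the event in question we have $\tau'_s\le\tau\le\tau_{l,r}\le\tau''_s$ whenever $l(B_\tau)<s<\tau$. It is thus enough to show that $\tau_s'=\tau_s''$ almost surely. If $t\le r_s(B_t)$ for some $t\in(s+\varepsilon,T)$, then $t'<r_s(B_{t'+\varepsilon})$ for $t'=t-\varepsilon\in(s,T)$. The total variation distance between the laws of $(B_{t+\varepsilon})_{t\ge s}$ and $(B_t)_{t\ge s}$ under $\PP_\theta$ is that between the laws of $B_{s+\varepsilon}$ and $B_s$, which tends to zero with $\varepsilon$. Hence $\PP_\theta(\tau_s'<T)\le\PP_\theta(\tau''_s<T)$ for all $T$. Since $\tau_s'\le\tau_s''$, the claim follows.
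\end{proof}

Root's stopping time satisfies (\ref{lr}) with $r=\infty$. The reversed-barrier stopping time of \cite{CP} satisfies it with $l=0$ and with $r$ the generalised inverse of their two functions of time.

\section{Uniqueness}\label{sec3}

Throughout this section $I=\{0,1\}$, so that $\Delta=[0,1]$. We will use the fact that all standard embeddings of $\mu$ have the same measure $v_\tau^\circ$. It is proved in Proposition~\ref{prop3} from (\ref{std}) and (\ref{bal}) alone.

\begin{teo}[Uniqueness]\label{teo2}
In the setting of Theorem~\ref{teo1} with two hidden states, let $\tau$ and $\tau'$ be standard barrier rules embedding the same measure $\mu$. Then $m_\tau=m_{\tau'}$ and $v_\tau=v_{\tau'}$.
\end{teo}

By (\ref{bal}) it is enough to prove that $v_\tau=v_{\tau'}$. This follows by applying the next result in both directions.

\begin{prop}[Comparison]\label{prop2}
Let $\tau$ and $\sigma$ be standard embeddings of $\mu$, and let $\tau$ be a barrier rule. Then $v_\sigma\preceq v_\tau$.
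\end{prop}

\begin{proof}
Write $K=K_1$ and $\kappa=v^\circ_\tau=v^\circ_\sigma$. We will measure the failure of the inequality by a measure $e\le\kappa$, and then show that $e\le eK^\circ$.

\step{1.}{Deficiency}
Let $\bar\kappa$ be the $E$-marginal of $\kappa$, and write $v_\sigma-v_\tau=\bar\kappa(dx)\,\omega_x(d\pi)$. Each $\omega_x$ is a difference of two probability measures on $[0,1]$ with the same mean. For $k\in(0,1]$ set $g^0_k(\pi)=(1-\pi/k)^+$ and $g^1_k(\pi)=g^0_k(1-\pi)$, and define
\begin{equation}\label{def}
d_i(x)=\sup_{k}\omega_x(g^i_k),\qquad e(dx\times\{i\})=d_i(x)\,\bar\kappa(dx).
\end{equation}
The supremum may be taken over rational $k$. The choice $k=1$ shows that $e\ge0$, and the bounds $0\le g_k^0\le1-\pi$ and $0\le g_k^1\le\pi$ show that $e\le\kappa$. For every convex $g:[0,1]\to[0,\infty)$ we have
\begin{equation}\label{defg}
\omega_x(g)\le d_0(x)\,g(0)+d_1(x)\,g(1).
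\end{equation}
Indeed, if $g$ is piecewise linear, then $g-\min g$ is a nonnegative combination of the functions $g^0_k$, with total weight at most $g(0)$, and the functions $g^1_k$, with total weight at most $g(1)$. The general case follows by linear interpolation at dyadic points and bounded convergence.

Fix a convex $f\ge0$ in $C_c(S)$, and set $\varphi(x,i)=f(x,i)$ for $i=0,1$, so that $f\le\hat\varphi$. In Parts 2--5 we prove that
\begin{equation}\label{key}
v_\sigma(f)-v_\tau(f)\le eK^\circ(\varphi).
\end{equation}

\step{2.}{Optimal stopping}
For a finite measure $\alpha$, let $\mathcal B(\alpha)$ be the set of measures $\beta$ with $\beta K\le\alpha K$. Rost's theorem \cite{Ro1}, applied to $Z$ killed at rate one, states that these are exactly the measures $\EE_\alpha[e^{-\rho};Z_\rho\in\cdot\,]$ with $\rho$ a stopping time. In this case $(\alpha-\beta)Kf=\EE_\alpha\int_0^\rho e^{-t}f(Z_t)\,dt$. Let $\mathcal G$ be the class of upper semicontinuous convex functions $g$ with $0\le g\le K\hat\varphi$. For $g\in\mathcal G$ set
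\begin{equation}\label{R}
Rg(z)=\max_{\beta\in\mathcal B(\delta_z)}\big[(\delta_z-\beta)Kf+\beta(g)\big].
\end{equation}
The pairs $(z,\beta)$ with $\beta\in\mathcal B(\delta_z)$ form a closed set, and $\beta$ ranges over the vaguely compact set of sub-probability measures. The expression in brackets is upper semicontinuous in $(z,\beta)$, since $Kf$ and $K\hat\varphi$ belong to $C_0(S)$. Hence the maximum is attained, $Rg$ is upper semicontinuous, and a maximiser can be chosen measurably. Taking $\beta=\delta_z$ gives $Rg\ge g$, and the inequalities $f\le\hat\varphi$ and $g\le K\hat\varphi$ give $Rg\le K\hat\varphi$. Moreover
\begin{equation}\label{Ra}
\alpha(Rg)=\max_{\beta\in\mathcal B(\alpha)}\big[(\alpha-\beta)Kf+\beta(g)\big].
\end{equation}
Here one inequality follows by integrating a measurable maximiser, and the other by conditioning on $Z_0$ in Rost's representation.

Two consequences of (\ref{Ra}) will be needed. Denote by $N^V$ the process (\ref{N}) with $\lambda=1$. If $\rho\le\rho'$ are stopping times with discounted terminal measures $\alpha$ and $\alpha'$, then $\mathcal B(\alpha')\subseteq\mathcal B(\alpha)$, and so $\alpha(Rg)\ge(\alpha-\alpha')Kf+\alpha'(Rg)$. This means that under any initial law
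\begin{equation}\label{super}
\EE N^V_{\rho'}\le\EE N^V_{\rho}\quad\text{for }\rho\le\rho',
\end{equation}
where $V=Rg$.

The second consequence is that $Rg$ is convex. Let $\delta_z\preceq\alpha$, let $\beta$ attain (\ref{R}), and set $u=(\delta_z-\beta)K$. The killed semigroup $e^{-t}Q_t$ also satisfies (\ref{C}), and for this semigroup the triple $(\delta_z,u,\beta)$ is balanced. Hence $(\alpha,u,\beta)$ satisfies (\ref{relax}). The measure $u^\circ$ is standard for the killed semigroup, because it is finite and the killed kernels strictly decrease total mass. Part~4 of the proof of Theorem~\ref{teo1} now gives $\beta'\in\mathcal B(\alpha)$ with $\beta'\succeq\beta$ and $(\alpha-\beta')K\succeq u$. By (\ref{Ra}) we get $\alpha(Rg)\ge u(f)+\beta(g)=Rg(z)$, as required. Thus $R$ maps $\mathcal G$ into itself.

\step{3.}{Extra information inside the barrier}
Let $C(x)=[p_-(x),p_+(x)]$ be the sets in (\ref{bar}) for $\tau$. Given $\varepsilon>0$, use Lusin's theorem to choose a compact set $L\subseteq\{p_-<p_+\}$ on which $p_-$ and $p_+$ are continuous and such that $\bar\mu(\{p_-<p_+\}\setminus L)\le\varepsilon$. Set
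\[
O=\{(x,\pi)\mid x\in L,\ p_-(x)<\pi<p_+(x)\},\qquad T=\inf\{t\ge0\mid Z_t\in O\}.
\]
Then $\tau\le T$ almost surely. Define $Hg=g$ outside $O$, and
\begin{equation}\label{H}
Hg(x,\pi)=\frac{p_+(x)-\pi}{p_+(x)-p_-(x)}\,g(x,p_-(x))+\frac{\pi-p_-(x)}{p_+(x)-p_-(x)}\,g(x,p_+(x))
\end{equation}
on $O$. Let $g\in\mathcal G$. Replacing a convex function by its chord on an interval increases the function and leaves it convex. (This is a step that has no analogue for three hidden states.) The right-hand side of (\ref{H}) is upper semicontinuous on the compact closure of $O$, and $Hg$ is the maximum of $g$ and this function extended by zero. Finally $H$ fixes the affine function $K\hat\varphi$. Hence $Hg\in\mathcal G$ and $Hg\ge g$.

As in the usual iterative scheme for impulse control, set
\[
V_0=Kf,\qquad V_{n+1}=RHV_n,\qquad V=\lim_{n\to\infty}V_n .
\]
All $V_n$ belong to $\mathcal G$, and $V_n\le HV_n\le V_{n+1}$. Therefore $V$ is a convex Borel function that satisfies (\ref{super}), and
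\begin{equation}\label{V}
0\le V\le K\hat\varphi,\qquad HV=V .
\end{equation}

\step{4.}{No loss before the barrier}
We claim that for all $z\in S$ and $n\ge0$,
\begin{equation}\label{mart}
\EE_zN_T^{V_n}=V_n(z).
\end{equation}
For $n=0$ this is the strong Markov property. Assume it for $n$, and use Part~2 to choose a stopping time $\rho$ with $V_{n+1}(z)=\EE_zN_\rho^{HV_n}$. On $\{\rho<T\}$ we have $Z_\rho\notin O$, so that $HV_n(Z_\rho)=V_n(Z_\rho)$. The strong Markov property at $\rho$ and the induction hypothesis give
\[
\EE_z\big[N_\rho^{HV_n};\ \rho<T\big]=\EE_z\big[N_T^{V_n};\ \rho<T\big].
\]
Using $V_n\le HV_n\le V_{n+1}$ and then (\ref{super}), we find that
\[
V_{n+1}(z)\le\EE_zN^{V_{n+1}}_{\rho\vee T}\le\EE_zN^{V_{n+1}}_{T}\le V_{n+1}(z).
\]
This proves (\ref{mart}). In the limit we obtain $\EE_\nu N^V_T=\nu(V)$. By (\ref{super}) it follows that $\EE_\nu N^V_\rho=\nu(V)$ for every stopping time $\rho\le T$.

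\step{5.}{Proof of \textup{(\ref{key})}}
By Part~4 and (\ref{super}), relation (\ref{undisc}) holds with equality for $\tau$ and with inequality for $\sigma$:
\begin{align*}
v_\tau(f)+m_\tau(V)&=\nu(V)+v_\tau(V),\\
v_\sigma(f)+m_\sigma(V)&\le\nu(V)+v_\sigma(V).
\end{align*}
All terms are finite, since $\kappa K^\circ$ is Radon by (\ref{bal}). Given the position $x$, the measures $m_\tau$ and $m_\sigma$ have the same conditional mean $p(x)$, and $m_\tau$ is carried by $C(x)$. If $x\in L$, then $V(x,\cdot\,)$ is affine on $C(x)$ by (\ref{V}), and this is trivially true if $C(x)$ is a point. For such $x$ the conditional mean of $V$ equals $V(x,p(x))$ under $m_\tau$, and by Jensen's inequality it is at least $V(x,p(x))$ under $m_\sigma$. Hence $m_\tau(V)\le m_\sigma(V)+\varepsilon\|\varphi\|_\infty$. Subtracting the two displayed relations and using (\ref{defg}) and (\ref{V}), we get
\[
v_\sigma(f)-v_\tau(f)\le v_\sigma(V)-v_\tau(V)+\varepsilon\|\varphi\|_\infty\le eK^\circ(\varphi)+\varepsilon\|\varphi\|_\infty .
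\]
Letting $\varepsilon\downarrow0$ gives (\ref{key}).

\step{6.}{Conclusion}
Take $f(x,\pi)=\psi(x)g_k^i(\pi)$ in (\ref{key}), with $\psi\ge0$ in $C_c(E)$. Then $\varphi(x,j)=\psi(x)$ for $j=i$ and $\varphi(x,j)=0$ otherwise. Therefore
\[
\omega_x(g^i_k)\,\bar\kappa(dx)\le eK^\circ(dx\times\{i\})
\]
for every $k$. Taking the supremum over rational $k$ gives $e\le eK^\circ$. Since $e\le\kappa$, it follows from (\ref{std}) that $e=0$. By (\ref{defg}) this means that $v_\sigma\preceq v_\tau$.
\end{proof}

\begin{rem}\label{rem1}
In both parts of Corollary~\ref{cor1}, Theorem~\ref{teo2} shows that the two prescribed laws determine the joint law of $(\tau,B_\tau)$. In part (I) we may shrink $[l(x),r(x)]$ to the smallest closed interval carrying the conditional law of $\tau$ given $B_\tau=x$. With this choice $l$ and $r$ are unique $\bar\mu$-almost everywhere, and any two solutions satisfy (\ref{lr}) with the same functions once we set $l=r$ on a null set. If $l<r$ almost everywhere, then $\tau=\tau_{l,r}$, so the stopping time itself is unique and is not randomised. This is the case, for instance, when $\bar\mu$ is purely atomic with no mass at $0$, since $B$ does not hit a given point $(t,x)\ne(0,0)$.

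In general the set $\{l=r\}$ cannot be ignored. Consider the rule that stops on leaving $(-2,2)$, and also stops at time $1$ with probability $1/2$ if $|B_1|<1$. It is a barrier rule with $l=r=1$ on $(-1,1)$. By Theorem~\ref{teo2}, every barrier rule with the same two laws stops half of the paths that reach almost each point of $\{1\}\times(-1,1)$. No first entry time does this.
\end{rem}

\section{Minimality}\label{sec4}

Here $I$ is again any finite set. The next two results show that standard embeddings are minimal in the sense of Monroe \cite{Mo}, and identify them in the cases used above.

\begin{prop}[Minimality]\label{prop3}
Let $\tau$ be a standard embedding of $\mu$, and let $\sigma$ be any embedding of $\mu$. Then $v^\circ_\tau\le v^\circ_\sigma$, with equality if $\sigma$ is standard. If $Z$ is not killed, then $\EE_\nu\tau\le\EE_\nu\sigma$, and $\sigma\le\tau$ implies that $\sigma=\tau$ almost surely.
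\end{prop}

\begin{proof}
Set $\kappa'=v^\circ_\tau\wedge v^\circ_\sigma$. By (\ref{bal}), both $v_\tau^\circ+\mu K_1^\circ$ and $v_\sigma^\circ+\mu K_1^\circ$ dominate $\nu^\circ K_1^\circ+\kappa'K_1^\circ$. Hence so does $\kappa'+\mu K_1^\circ$. Subtracting this inequality from the balance equation for $v^\circ_\tau$, we see that $e=v^\circ_\tau-\kappa'$ satisfies $e\le eK_1^\circ$. Thus $e=0$, which is the first claim. The second follows by symmetry, and the third by comparing total masses. If $\sigma\le\tau$, then $v^\circ_\sigma=v^\circ_\tau$. Hence $\EE_\nu\int_\sigma^\tau h(X_t)\,dt=0$ with $h>0$ as in (\ref{f0}), and so $\sigma=\tau$.
\end{proof}

\begin{prop}[Standard stopping times]\label{prop4}
\textup{(I)} If $Z$ is transient, then every stopping time is standard.

\textup{(II)} Let $I$ be a single point, let $X=B$ be driftless Brownian motion started at $0$, and let $\mu$ be a centred probability measure. Then an embedding $\tau$ of $\mu$ is standard if and only if $(B_{t\wedge\tau})_{t\ge0}$ is uniformly integrable.
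\end{prop}

\begin{proof}
If $e\le\kappa$ and $e\le eK^\circ_\lambda$, then $e\le\kappa(K^\circ_\lambda)^n$ for all $n$. A Radon measure $\kappa$ is therefore standard if $\kappa(K^\circ_\lambda)^n\to0$ vaguely for each $\lambda$.

(I) The measure $v_\infty K_\lambda^n$ is the occupation measure after the $n$th jump of an independent Poisson process. It tends to zero on compact sets by dominated convergence.

(II) By Tanaka's formula, $v_\tau$ has the density $k(x)=\lim_{t\to\infty}\EE|B_{t\wedge\tau}-x|-|x|$. Under uniform integrability $k(x)=\int|y-x|\,\mu(dy)-|x|$, which belongs to $C_0(\R)$. Its convolutions with the kernels $K_\lambda^n$ then tend to zero uniformly, so $\tau$ is standard. Conversely, $\mu$ has a uniformly integrable embedding (see \cite{Ob}), and by Proposition~\ref{prop3} any standard embedding $\tau$ has the same occupation measure. Hence $\EE|B_{t\wedge\tau}-x|\to\EE|B_\tau-x|$ for some $x$, and Scheff\'e's lemma gives $B_{t\wedge\tau}\to B_\tau$ in $L^1$.
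\end{proof}

\section{Optimality}\label{sec5}

We return to two hidden states. By Proposition~\ref{prop3}, all standard embeddings of $\mu$ spend the same expected time in each set of positions and hidden states. They differ in how much the observer knows about the hidden state during this time. The next theorem says that barrier rules are exactly the embeddings for which the observer knows the most, in the sense of Blackwell.

\begin{teo}[Optimality]\label{teo3}
In the setting of Theorem~\ref{teo1} with two hidden states, let $\tau$ be a standard embedding of $\mu$. Then $\tau$ is a barrier rule if and only if
\begin{equation}\label{opt}
\EE_\nu\int_0^\sigma f(X_t,\Pi_t)\,dt\le\EE_\nu\int_0^\tau f(X_t,\Pi_t)\,dt
\end{equation}
for every standard embedding $\sigma$ of $\mu$ and every convex Borel function $f:S\to[0,\infty]$. In this case the reverse inequality holds for every concave Borel function $f:S\to[0,\infty)$.
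\end{teo}

\begin{proof}
If $\tau$ is a barrier rule, then $v_\tau=v_\sigma D$ for a dilation $D$ by Proposition~\ref{prop2}, and both inequalities follow from Jensen's inequality. Conversely, (\ref{opt}) for the single function $f_0$ from (\ref{f0}) makes $\tau$ a maximiser in Part~5 of the proof of Theorem~\ref{teo1}. We showed there that every maximiser is a barrier rule.
\end{proof}

Suppose that at each time before stopping the observer takes an action $a$ from a countable set and incurs a loss at rate $\ell(X_t,\xi_t,a)\ge0$. The least conditional rate of loss is $\inf_a\sum_i\pi_i\,\ell(x,i,a)$, which is concave. Thus the barrier rule minimises the accumulated Bayes risk, whatever the loss function. In the examples of Section~\ref{sec2} the theorem also yields statements about the stopping time alone.

\begin{cor}[Duration]\label{cor2}
\textup{(I)} Let $\tau$ be the stopping time from Corollary~\ref{cor1}\textup{(I)}, and let $\sigma$ be any stopping time admitted there with $B_\sigma\sim B_\tau$ under both drifts. Then
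\begin{equation}\label{d1}
\EE_\theta\tau\le\EE_\theta\sigma\quad\text{if }|\theta_0|\le|\theta|\le|\theta_1|,
\end{equation}
and the reverse inequality holds for every other $\theta$.

\textup{(II)} Let $\tau$ be the stopping time from Corollary~\ref{cor1}\textup{(II)}, and let $\sigma\sim\tau$ under both drifts. Then
\begin{equation}\label{d2}
\PP_\theta(\tau>t)\le\PP_\theta(\sigma>t)\quad\text{for all }t\ge0\quad\text{if }\theta_0\le\theta\le\theta_1,
\end{equation}
and the reverse inequality holds for every other $\theta$.

\textup{(III)} In example \textup{(c)} with $\Pi_0=0$ and no killing, let $\tau$ and $\sigma$ be standard embeddings of $\mu$, and let $\tau$ be a barrier rule. Then $\EE e^{-s\tau}\ge\EE e^{-s\sigma}$ for $0<s\le q$, and the reverse inequality holds for $s\ge q$.
\end{cor}

\begin{proof}
The function $\chi_a(\pi)=(1-\pi)^{1-a}\pi^a$ is concave for $a\in[0,1]$ and convex for all other $a$. Let $L^\theta_t=\exp(\theta B_t-\theta^2t/2)$. The density of $\PP_\theta$ with respect to $\PP=(\PP_{\theta_0}+\PP_{\theta_1})/2$ up to time $t$ is $2L^\theta_t/(L_t^{\theta_0}+L_t^{\theta_1})$, and $\Pi_t=L^{\theta_1}_t/(L_t^{\theta_0}+L_t^{\theta_1})$.

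(I) Choose $a$ such that $\theta^2=(1-a)\theta_0^2+a\theta_1^2$, and set $\delta=\theta-(1-a)\theta_0-a\theta_1$. The density equals $2e^{\delta B_t}\chi_a(\Pi_t)$, so that
\[
\EE_\theta\tau=2\,\EE\int_0^\tau e^{\delta B_t}\chi_a(\Pi_t)\,dt .
\]
The same holds for $\sigma$, and the claim follows from Theorem~\ref{teo3}.

(II) Choose $a$ such that $\theta=(1-a)\theta_0+a\theta_1$. The density now equals $\chi_a(\Pi_t)$ multiplied by a positive function of $t$. Theorem~\ref{teo3}, applied to this density times an arbitrary nonnegative function of $t$, gives the claim for almost every $t$. It then holds for every $t$ by right-continuity.

(III) Apply Theorem~\ref{teo3} to $f(x,\pi)=(1-\pi)^{s/q}$, for which $v_\tau(f)=(1-\EE e^{-s\tau})/s$.
\end{proof}

\begin{rem}\label{rem2}
Theorems \ref{teo2} and~\ref{teo3} fail for three hidden states. Let $E$ be a single point, let $Z$ stay at its initial value until it is killed at rate one, and let $\nu$ be uniform on the four vertices of a square in the triangle $\Delta$. For either diagonal, consider the rule that stops at time zero at the two ends of this diagonal and otherwise never stops. Both are standard barrier rules, with $C$ equal to the diagonal. They embed the same measure $\mu$, because the diagonals have the same midpoint, but their terminal measures differ. Moreover, every occupation measure is carried by the four vertices. Since these are extreme points of the square, two such measures are comparable for $\preceq$ only if they are equal. Hence no embedding satisfies (\ref{opt}).
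\end{rem}

\end{document}
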